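\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.\,}}{\hfill$\Box$\par\medskip}

\title{Precoloring extension for correspondence colorings\\ of planar and embedded graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Thomassen proved that planar graphs can be colored from arbitrary lists of size five, and Albertson asked whether this remains true when some vertices, pairwise far apart, are precolored. For lists the answer is known to be yes. We prove that it is also yes for correspondence coloring (DP-coloring). More generally, in a graph of Euler genus $g$ with five colors at each vertex, a subgraph on $O(g+|P|)$ vertices decides which precolorings of a set $P$ extend. In particular, only finitely many $6$-DP-critical graphs embed in each surface. The main step is to show that the critical graphs form a strongly hyperbolic family, which was left open by Postle and Smith-Roberge.
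\end{abstract}

\section{Introduction}
A \textit{correspondence assignment} for a graph $G$ gives each vertex $v$ a list $L(v)$ of colors and each edge $uv$ a matching, not necessarily perfect, between $L(u)$ and $L(v)$. Matched colors are said to \textit{conflict}. A \textit{coloring} picks a color from each list so that no edge has a conflict. If all lists have size five we speak of a \textit{$5$-assignment}, and $G$ is \textit{$5$-DP-colorable} if it has a coloring for every $5$-assignment. These notions are due to Dvo\v{r}\'ak and Postle \cite{DP}. List coloring is the special case in which each color conflicts only with itself.

Thomassen \cite{T} proved that planar graphs are $5$-choosable, and his proof shows that they are $5$-DP-colorable \cite{DP}. Albertson \cite{A} asked whether a precoloring of vertices that are pairwise sufficiently far apart always extends to a $5$-list coloring. Axenovich, Hutchinson and Lastrina \cite{AHL} gave a positive answer when no short cycle separates the precolored vertices and they lie on a suitable Steiner tree. Dvo\v{r}\'ak, Lidick\'y, Mohar and Postle \cite{DLMP} settled the general case.

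Postle and Thomas \cite{PT} explained this result, and several others, by two bounds on the size of critical graphs. The first, \textit{hyperbolicity}, concerns a disk with a precolored boundary. The second, \textit{strong hyperbolicity}, concerns a cylinder with both boundaries precolored. Postle and Smith-Roberge \cite{PS} proved the first bound for correspondence coloring. They left the second open, and noted that the theorem on two lists of size two \cite{PT1}, on which its proof for lists rests, fails for correspondence coloring. We prove the second bound, and obtain the following results.

\begin{theorem}\label{albertson}
There are constants $d$ and $\gamma$ with the following property. Let $G$ be a graph with a $5$-assignment, embedded in a surface of Euler genus $g$ so that every noncontractible cycle has length greater than $\gamma g$. If the vertices of $P\subseteq V(G)$ are at pairwise distance greater than $d$, then every coloring of $P$ extends to $G$. In particular, this holds for every planar graph.
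\end{theorem}

\begin{theorem}\label{linear}
There is a constant $\beta$ with the following property. Let $G$ be a graph with a $5$-assignment, embedded in a surface of Euler genus $g$, and let $P\subseteq V(G)$. Then $G$ has a subgraph $H\supseteq G[P]$ with at most $\beta(g+|P|)$ vertices such that every coloring of $G[P]$ that extends to $H$ extends to $G$.
\end{theorem}

Taking $P=\emptyset$ shows that a graph of Euler genus $g$ that is \textit{$6$-DP-critical}, that is, minimal without being $5$-DP-colorable, has $O(g)$ vertices. So each surface carries only finitely many such graphs. For ordinary coloring this finiteness is a theorem of Thomassen \cite{T2}, and for lists it is due to Postle and Thomas \cite{PT}. We also extend a theorem of Dvo\v{r}\'ak, Lidick\'y and Mohar \cite{DLM} on crossings. The distance between two crossings is measured between the ends of their edges.

\begin{theorem}\label{crossings}
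There is a constant $d$ such that every graph drawn in the plane with crossings at pairwise distance at least $d$ is $5$-DP-colorable.
\end{theorem}

All three theorems follow from a statement about two precolored faces.

\begin{definition}
A graph $G$ with a $5$-assignment is \textbf{$P$-critical}, where $P\subseteq V(G)$, if for every vertex $v\notin P$ some coloring of $G[P]$ extends to $G-v$ but not to $G$.
\end{definition}

\begin{theorem}\label{cylinder}
For every $k$ there is an $N$ with the following property. If a plane graph $G$ has two faces bounded by disjoint cycles $C_1,C_2$ of length at most $k$, and $G$ is $V(C_1\cup C_2)$-critical for some $5$-assignment, then $|V(G)|\le N$.
\end{theorem}

For lists, Theorem \ref{cylinder} is due to Postle \cite{P}; see also \cite{PT}. Our proof is different, and returns to the method of \cite{AHL}. We join the two precolored parts by a path, colored so that its neighbors keep three colors, and then apply Thomassen's theorem. Such a path is easy to start at a single vertex. The difficulty is to start it at a cycle. We push the colored region forward until as few vertices as possible on its boundary have only three colors left, and show that this extremal choice forces a place where the path can start.

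Section \ref{Preliminaries} lists the three known theorems that we use and proves the lemmas. The theorems are proved in Section \ref{Proofs}, and Section \ref{Conclusions} contains open problems.

\section{Preliminaries}\label{Preliminaries}

\begin{theorem}[Thomassen \cite{T}; Dvo\v{r}\'ak and Postle \cite{DP}]\label{T}
Let $G$ be a plane graph with a correspondence assignment. Let $Y$ be empty, a vertex, or an edge of the outer face. If the other outer vertices have at least three colors and the inner vertices have at least five, then every coloring of $Y$ extends to $G$.
\end{theorem}

\begin{theorem}[Postle and Smith-Roberge \cite{PS}]\label{PS}
There is a constant $\kappa$ such that every plane graph $G$ with outer cycle $C$ and a $5$-assignment has a subgraph $H\supseteq C$ with at most $\kappa|V(C)|$ vertices such that every coloring of $C$ that extends to $H$ extends to $G$.
\end{theorem}

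Let $\mathcal F$ be a family of pairs $(G,P)$, where $G$ is a non-null graph embedded in a surface and $P\subseteq V(G)$. It is \textit{hyperbolic} if there is a constant $c$ such that the following holds for its members. If a closed curve meets $G$ only in vertices, $n$ times in all, and bounds an open disk that contains a vertex of $G$ but none of $P$, then the disk contains at most $c(n-1)$ vertices. It is \textit{strongly hyperbolic} if, in addition, the number of vertices in a cylinder bounded by two cycles of $G$, with no vertex of $P$ in its interior, is bounded in terms of the lengths of the cycles. It is \textit{closed under curve cutting} if membership survives cutting the surface along a simple closed curve disjoint from $G$ and capping with disks.

\begin{theorem}[Postle and Thomas {\cite[Theorem 1.4]{PT}}]\label{PT}
For every strongly hyperbolic family $\mathcal F$ that is closed under curve cutting there are constants $\beta,\gamma,d$ such that, if $(G,P)\in\mathcal F$ is embedded in a surface of Euler genus $g$, then $|V(G)|\le\beta(g+|P|)$. Moreover, $G$ has a noncontractible cycle of length at most $\gamma g$, or two vertices of $P$ are at distance at most $d$, or $V(G)=P$.
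\end{theorem}

An edge with an empty matching is \textit{void}. Adding void edges affects neither colorings nor criticality.

\begin{lemma}\label{disks}
Let $G$ be an embedded $P$-critical graph. Let $\Delta$ be an open disk containing no vertex of $P$, bounded by a curve that meets $G$ only in vertices, $n$ times in all. Then $\Delta$ contains at most $\kappa n$ vertices, and none if $n\le4$. If the curve passes through five distinct vertices and $n=5$, then $\Delta$ contains at most one vertex, and that vertex is adjacent to all five.
\end{lemma}

\begin{proof}
Cut out $\Delta$, delete the edges between the $n$ copies of vertices on its boundary, and join consecutive copies by void edges to form a cycle $K$ (adding dummy vertices if $n\le2$). Call the result $G'$. By criticality, for each vertex $v$ in $\Delta$ some coloring of $K$ extends to $G'-v$ but not to $G'$. So Theorem \ref{PS} gives the bound $\kappa n$ for $n\ge3$.

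If $K$ has length at most $4$, every coloring of $K$ extends. Indeed, we can remove all but two adjacent vertices of $K$, together with the conflicting colors, and apply Theorem \ref{T}.

If $K$ has length $5$ and no inner vertex is adjacent to all of $K$, then again every coloring extends, by induction on $|V(G')|$. If an inner vertex has four neighbors on $K$, color it and use the previous paragraph. Otherwise, if one has three, color it and use induction and the previous paragraph. This is possible because a vertex adjacent to all of a new $5$-cycle would have four neighbors on $K$. Otherwise Theorem \ref{T} applies to $G'-V(K)$. Finally, if a vertex is adjacent to all of $K$, the five triangles around it contain no vertices.
\end{proof}

We also apply Lemma \ref{disks} to disks bounded by cycles, by moving the boundary slightly inward. For lists, the next lemma follows from Thomassen's work on generalized wheels \cite{T3}; see also \cite{DLMP}.

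\begin{lemma}\label{wheel}
Let $\Delta$ be a plane graph with triangular inner faces and outer cycle $t,c,t',y_\rho,\ldots,y_1$, where $\rho\ge1$ and $tt'\notin E(\Delta)$. Suppose that each $y_j$ has at least three colors and each inner vertex at least five. Call a coloring of the path $tct'$ \textbf{bad} if it does not extend to $\Delta$.\\
(1) For a fixed color of $t$, at most two colors of $c$ occur in bad colorings, each in at most one.\\
(2) If some $y_j$ has at least four colors and no chord separates it from $c$, then no coloring is bad.
\end{lemma}

\begin{proof}
Fix the color of $t$. If $c$ is colored too, then by Theorem \ref{T} one of any two colors of $t'$ not in conflict with $c$ extends. So each color of $c$ occurs in at most one bad coloring.

We prove the other assertions by induction on $|V(\Delta)|$. By Theorem \ref{T} we may remove the part cut off by any chord not incident with $c$, so assume there is no such chord. When $y_1$ is not adjacent to $c$, \textit{Thomassen's reduction} is available. It selects two colors of $y_1$ not in conflict with $t$, deletes the colors conflicting with them from the inner neighbors of $y_1$, and removes $y_1$. Every coloring of the smaller graph extends to $y_1$.

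(1) If $y_1$ is not adjacent to $c$, apply the reduction and induction. Otherwise select two colors of $y_1$ not in conflict with $t$. All but at most two colors of $c$ conflict with neither. For such a color, Theorem \ref{T} applies to $\Delta-t$ with $ct'$ precolored.

(2) If $j=1$, apply Theorem \ref{T} to $\Delta-t$. Let $j>1$. If $y_1$ is adjacent to $c$, color it, color the inside of $ty_1c$ by Theorem \ref{T}, and apply induction with the path $y_1ct'$. Next suppose that an inner vertex $x$ is adjacent to $y_1$ and to a vertex $u\in\{y_{j+1},\ldots,y_\rho,t'\}$. By induction, every coloring of $y_1xu$ extends to the part containing $y_j$. Remove that part and apply induction again, with $x$ in the role of $y_j$. In the remaining case Thomassen's reduction creates no chord separating $y_j$ from $c$, so induction applies.
\end{proof}

\subsection*{Fronts, pockets and tips}

For the rest of this section, $G$ is a $V(C_1\cup C_2)$-critical plane graph. Here $C_1$ is the outer cycle, $C_2$ bounds a face called the \textit{hole}, both have length at most $k$, and all other faces are triangles. We fix a central vertex $z$ of a shortest path from $C_1$ to $C_2$, and a coloring $\varphi$ of $G-z$. We assume that $z$ is farther from $C_1$ than all the bounds depending on $k$ that occur below. A cycle is \textit{essential} if the hole lies inside it. Lemma \ref{disks} applies to all other cycles.

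We give $C_1$ the colors of $\varphi$ and work inward by two kinds of moves.
\begin{itemize}
\item To \textit{color} a vertex is to fix its color, delete the conflicting colors of its neighbors, and remove it. It \textit{spares} a neighbor that loses no color. A vertex can spare any set of neighbors that together have fewer colors than it has.
\item To \textit{discard} a set of vertices is to remove it, knowing that it can be colored however its remaining neighbors are colored. For example, we can discard a vertex that has more colors than remaining neighbors.
\end{itemize}
Discarded sets are colored at the end, in reverse order.

\begin{definition}
A \textbf{front} is an induced essential cycle $F$, with a sublist of at least three colors at each vertex, such that every coloring of $F$ from the sublists extends to everything outside $F$ in agreement with $\varphi$ on $C_1$. A vertex of $F$ is \textbf{poor} if it has exactly three colors and \textbf{rich} otherwise. The \textbf{weight} $w(F)$ is the number of poor vertices.
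\end{definition}

Vertices inside a front keep their five colors. Suppose that after some moves the outer vertices have at least three colors and the others have five. Then the innermost essential cycle formed by outer vertices is a front. Indeed, what lies outside it consists of pieces attached along at most an edge, and these can be discarded by Theorem \ref{T}. We call this \textit{trimming}.

Let $F$ be an essential cycle with no chord inside, and let $c$ be a vertex inside $F$ with at least two neighbors on $F$. The edges from $c$ to $F$ divide the inside of $F$ into sectors, one of which contains the hole. The other sectors form the \textit{pocket} with \textit{center} $c$. It is bounded by a path $tct'$ and an arc of $F$. We call $t,t'$ its \textit{ends}, and the other vertices of the arc its \textit{rim}. By Lemma \ref{disks}, a pocket with at most one rim vertex has no vertex in its interior, so such a rim vertex is adjacent to the center.

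Every edge of $F$ lies in a pocket, and any two pockets are nested or have disjoint interiors. So the maximal pockets, which we call \textbf{links}, partition $E(F)$. Their ends are the \textbf{joints} of $F$. These are exactly the vertices that lie in no rim, and there are at least two of them. An inner neighbor of a joint that lies in no link is \textit{private}; it has no other neighbor on $F$. The centers of the links and the private neighbors form a cycle $F^+$, on which the private neighbors of a joint lie between the centers of its two links.

\begin{definition}
A \textbf{tip} of a front is a rich joint that has a rich neighbor on the front. A front is \textbf{clean} if all its rich vertices are joints.
\end{definition}

\begin{lemma}\label{tip}
Let $F$ be an induced essential cycle. Suppose everything outside $F$ has been removed, and the vertices inside $F$ have five colors.\\
(1) Suppose that a joint $v$ is now colored or discarded, leaving at least three colors at every other vertex of $F$. Then trimming gives a front $F'$ whose vertices not on $F$ are consecutive and rich. There are at least two of them, and one is a joint. In particular, $F'$ has a tip.\\
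(2) Let a link have center $m$ and a nonempty rim, and let $F_m$ arise from $F$ by replacing this rim with $m$. Then $F_m$ is induced and $m$ is a joint of it. If $F$ is a front and the rim has a rich vertex, then $F_m$ is a front on which $m$ has five colors. If instead a rim vertex $u$ is colored, leaving at least three colors at every other vertex of $F$, then $F_m$ is a front on which $m$ is rich, with five colors unless it is adjacent to $u$.\\
(3) If $F$ is a front and both neighbors of some vertex $u$ on $F$ are rich joints, then there is a front with a tip.
\end{lemma}

\begin{proof}
(1) The new outer cycle consists of $F-v$ and the inner neighbors of $v$, which are rich. So the set $S$ of new vertices of $F'$ is nonempty and consecutive. We are done if $S=V(F')$. If $S$ is a single vertex, its pocket with respect to $F$ has $v$ in its rim. The same holds for the center of a link of $F'$ whose rim contains all of $S$. Both are impossible, since $v$ is a joint.

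(2) The first assertion follows from the maximality of links, and the second from Lemma \ref{wheel}(2). For the third, let $t,t'$ be the ends. If $m$ is adjacent to $u$, the rest of the link is attached along the edges $tm$ and $mt'$, and we discard it by Theorem \ref{T}. Otherwise discard the parts of the link that chords now separate from $m$. The remaining boundary path from $t$ to $t'$ avoiding $m$ contains an inner neighbor of $u$. This vertex has at least four colors, so Lemma \ref{wheel}(2) applies.

(3) If $u$ is a joint, color it and use (1). Otherwise $u$ is the whole rim of a link, with center $m$, say. Keep three colors at $u$, color $m$ sparing $u$, and discard $u$, which has two neighbors left. Now (1) applies to the joint $m$ of $F_m$.
\end{proof}

Suppose that an inner vertex $x$ has exactly three neighbors $a,b,c$ on an essential cycle, that they are consecutive, and that replacing $b$ with $x$ gives an essential cycle. We call this replacement a \textit{flip}. The next proof keeps two colors at one vertex, a device used in \cite{DLMP}.

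\begin{lemma}\label{first}
Let $C$ be an essential cycle of length $\ell\le k$. Suppose that $C$ has been colored and everything outside it removed.\\
(1) If no shorter essential cycle lies on or inside $C$ within distance $(\ell+1)^2$ of $C$, then there is a front of weight at most $\ell$ within that distance. If, moreover, $\ell+1$ successive flips are possible, there is one of weight less than $\ell$.\\
(2) If the coloring of $C$ extends to all vertices inside $C$ other than $z$, then there is a front of weight at most $\ell$ within distance $(\ell+1)^3$ of $C$.
\end{lemma}

\begin{proof}
(1) We use induction on $\ell$, without assuming criticality. Since there is no shorter essential cycle, every inner vertex with at least three neighbors on the current cycle gives a flip. Perform flips as long as possible, coloring each new vertex. If this stops within $\ell$ flips, every remaining vertex has at least three colors, and we trim. The poor vertices of the front are centers of distinct links of the last colored cycle, so there are at most $\ell$ of them.

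Otherwise one of the first $\ell+1$ flips replaces a vertex $b$ that an earlier flip introduced. Let $a,c,x$ be as in the definition of this flip. When $b$ is introduced, keep two of its available colors. Each vertex introduced after $b$ and before $x$ has at most four colors to avoid, so we can color it without conflict with either color of $b$. Whatever color $x$ later receives, $b$ can then be colored, and so can the inside of every triangle cut off by a flip.

We may therefore remove $b$ and leave $x$ uncolored. If $\ell=3$, only $a$ and $c$ affect the remaining graph. Trimming gives a front, which by planarity contains at most two common neighbors of $a$ and $c$. If $\ell>3$, add a void edge $ac$, obtaining a colored cycle of length $\ell-1$. A shorter essential cycle near it would give one of length less than $\ell$ near $C$, by replacing $ac$ with $abc$ if necessary. So induction applies.

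(2) Pass to a shorter essential cycle as long as the hypothesis of (1) fails, using the given extension to color up to it. This happens at most $\ell$ times.
\end{proof}

We next describe how to move a whole front. Let $\Delta$ be as in Lemma \ref{wheel}, and suppose $t$ has just been colored, leaving four colors at $c$. If $t'$ has three colors, then of the twelve pairs of colors for $c$ and $t'$, at most three conflict and at most two are bad. So we can color $t'$ so that three colors of $c$ remain usable, and discard the rest of $\Delta$. We call this \textit{crossing} $\Delta$. If $t'$ has four colors, we can instead eliminate the bad pairs by deleting one color at $c$ and one at $t'$, and discard the rest of $\Delta$. We call this \textit{closing} $\Delta$. For a pocket with empty rim, crossing just colors $t'$, and closing does nothing, so that $c$ keeps four colors and $t'$ keeps three. Until the end of Lemma \ref{key} we delete surplus colors, so that such counts are exact.

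Let $F$ be a front with joints $t_0,\ldots,t_{n-1}$ from left to right, with indices modulo $n$. Let link $i$ have ends $t_{i-1},t_i$, center $c_i$, and $\rho_i$ rim vertices. Suppose $v=t_0$ can be colored so as to spare its left neighbor, and do so. If $\rho_0>0$, the rest of link $0$ is attached along the edge $t_{-1}c_0$, and we discard it by Theorem \ref{T}. We continue in one of two ways.
\begin{itemize}
\item The \textit{full advance} crosses links $1,\ldots,n-1$. The new outer cycle is $F^+$. Its centers are poor and its private vertices are rich.
\item The \textit{partial advance} is used when $t_l$ is the first rich joint after $v$, where $l<n$. It crosses links $1,\ldots,l-1$ and closes link $l$. The new outer cycle consists of the arc of $F^+$ from $c_0$ to $c_l$ and the arc of $F$ from $t_l$ to $t_{-1}$. The vertex $c_0$ and the private vertices are rich. The vertices $c_1,\ldots,c_{l-1}$ and $t_l$ are poor, and $c_l$ is poor exactly when $\rho_l>0$.
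\end{itemize}
If $F$ is clean and has no tip, and $v$ is rich, \textit{the advance from $v$} means the full advance when $v$ is the only rich vertex, and the partial advance otherwise. Let $F^*$ be the resulting cycle. Put $\rho^*=\rho_0+\cdots+\rho_{n-1}$ in the full case and $\rho^*=\rho_0+\cdots+\rho_{l-1}$ in the partial case. Counting poor vertices gives
\begin{equation}\label{weight}
w(F^*)=w(F)+1-\rho^*-\max\{\rho_l-1,0\},
\end{equation}
where the last term is absent in the full case.

The following lemma is the heart of the paper.

\begin{lemma}\label{key}
Some front, within a distance of $C_1$ that depends only on $k$, has a tip.
\end{lemma}

\begin{proof}
Let $R=100(k+1)^3$. By Lemma \ref{first}(2), there is a front of weight at most $k$ within distance $R$ of $C_1$. Hence there are $r\le(k+1)R$ and a front $F_0$ within distance $r$ of $C_1$ such that no front within distance $r+R$ has smaller weight. Put $\pi=w(F_0)$, and call a front \textit{minimal} if it has weight $\pi$. The argument below only uses fronts within distance $R$ of $F_0$. Suppose that none of these has a tip.

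\medskip\noindent\textit{Observation 1.} If some minimal front is not clean, then some clean minimal front has a vertex with five colors.

Let $F$ be minimal and not clean. By Lemma \ref{tip}(2) and minimality, a rim containing a rich vertex consists of rich vertices. The ends of such a link are poor, since they are not tips. Replace the rims of all such links with their centers. No chord arises, as it would cut off a poor vertex. On the resulting minimal front each rich vertex has two poor neighbors, so it can lie in a rim only on its own. But then the center of that link has a pocket with respect to $F$ that either has a joint of $F$ in its rim or properly contains a link of $F$. This is impossible, so the new front is clean.

\medskip
Now let $F$ be a clean minimal front with a rich vertex $v=t_0$, and let $F^*$ result from the advance from $v$. By Lemma \ref{tip}(3) and the absence of tips, the two vertices of $F$ nearest to $v$ on each side are poor. Call a vertex of $F^*$ \textit{new} if it is not on $F$.

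\medskip\noindent\textit{Observation 2.} We have $\rho_0+\rho_1\le1$, and $F^*$ is induced, hence a front. In the full case $F^*$ is clean. In the partial case $l\ge2$, and either $c_0$ is a joint of $F^*$, or $F^*$ is minimal and the right neighbor of $c_0$ is a joint.

By (\ref{weight}), $\rho^*\le1$. Thus $\rho_0\le1$, and by symmetry $\rho_1\le1$. So $t_{-1}$ and $t_1$ are poor. In the partial case this gives $l\ge2$ and $t_l\ne t_{-1}$. In both cases $\rho_0+\rho_1\le\rho^*\le1$. Suppose that a chord of $F^*$, or a link of $F^*$ with a rich rim vertex, cuts off $q$ poor vertices. By trimming or by Lemma \ref{tip}(2),
\begin{equation}\label{budget}
q+\rho^*\le1.
\end{equation}

First suppose that its ends and all the vertices it cuts off are new. Its left end is $c_i$ or a private neighbor of $t_i$, and its right end is $c_{j+1}$ or a private neighbor of $t_j$, where the poor vertices cut off are $c_{i+1},\ldots,c_j$. By (\ref{budget}), the arc of $F$ from $t_i$ to $t_j$ has length at most one. This arc closes the chord, or the two-edge path bounding the link, into a cycle that is not essential and encloses the vertices cut off. Either the cycle has length at most four, or it has length five and encloses both a rich and a poor vertex. Both contradict Lemma \ref{disks}. This settles the full case.

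In the partial case, no chord has an end on $F$, because the neighbors on $F$ of a center lie in its link. A chord with two new ends that cuts off the old arc would cut off $t_l$ and $t_{-1}$, contrary to (\ref{budget}). So $F^*$ is induced.

Suppose that $c_0$ lies in the rim of a link of $F^*$ with left end $a$, center $m$ and right end $b$. By (\ref{budget}), $a$ is one of the two vertices of $F$ immediately to the left of $v$. The vertex $b$ is new, since $v$ is a joint of $F$. Let $j\ge0$ be least such that $b$ is adjacent to $t_j$. By (\ref{budget}), the arc of $F$ from $a$ through $v$ to $t_j$ has length at most two. With $b$ and $m$ it forms a cycle of length at most five that encloses $c_0$. By Lemma \ref{disks}, the length is five, and $c_0$ is the only enclosed vertex and is adjacent to all five. Hence $j=0$, $\rho_0=1$, and $b$ is the right neighbor of $c_0$. Since $\rho^*=1$, the front $F^*$ is minimal.

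\medskip\noindent\textit{Observation 3.} The vertex $v$ has no private neighbor and has exactly four colors. Consequently every minimal front is clean.

Suppose $v$ has a private neighbor, and let $p$ be the one next to $c_0$. In the partial case $c_0$ and $p$ are rich and one of them is a joint, so there is a tip. Thus we are in the full case, and $F^*=F^+$ is clean. Then $p$ is the only private neighbor of $v$. By Lemma \ref{tip}(3), neither $t_{-1}$ nor $t_1$ has a private neighbor. So the left neighbor of $c_0$ on $F^+$ is $c_{n-1}$.

Repeat the advance, but stop once $t_{n-2}$ is colored. What remains outside $F^+$ is a region $\Delta$ as in Lemma \ref{wheel}, with the path $t_{n-2}c_{n-1}c_0$. It consists of link $n-1$ and the triangle $t_{n-1}c_{n-1}c_0$. Each of $c_{n-1}$, $c_0$ and $p$ has four colors. Crossing $\Delta$ colors $c_0$ and leaves three colors at $c_{n-1}$ and at $p$. By Lemma \ref{tip}(1), $c_0$ is therefore not a joint of $F^+$. By symmetry, neither is $c_1$.

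So both links of $F^+$ at $p$ have nonempty rims. If both rims had at least two vertices, then by (\ref{weight}) the advance from $p$ would give weight at most $(\pi+1)+1-3<\pi$. By symmetry, assume that $c_0$ is the whole rim of a link of $F^+$, with center $m$. Instead of crossing $\Delta$, color $m$ sparing $c_0$. Whatever colors $c_{n-1}$ and $p$ receive, at most two colors of $c_0$ conflict with them, and at most one more is bad for $\Delta$. So we can discard $c_0$ and the part of $\Delta$ outside $F^+$. Now Lemma \ref{tip}(1), applied to the joint $m$ of $(F^+)_m$, gives a tip. This contradiction shows that $v$ has no private neighbor.

As $\rho_0,\rho_1\le1$, the vertex $v$ has exactly four neighbors on or inside $F$. With five colors it could be discarded, and Lemma \ref{tip}(1) would give a tip. The last assertion follows from Observation 1.

\medskip\noindent\textit{Observation 4.} No minimal front has a rich vertex.

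Let $F,v,F^*$ be as above, so that $c_0$ and $c_1$ are consecutive on $F^*$. We reach $F^*$ in another way. Color $c_1$ sparing $v$, and discard $v$, which has three neighbors left. If link $0$ or link $1$ has a rim vertex, it now has more colors than neighbors, and we discard it too.

If $t_1$ has a private neighbor, color $t_1$. Otherwise link $2$ and the triangle $c_1t_1c_2$ form a region as in Lemma \ref{wheel}, with the path $c_1c_2t_2$, and we use this region in place of link $2$. In either case, finish the advance as before. We arrive at $F^*$ with $c_1$ already colored. The right neighbor of $c_1$ has three colors, and every other vertex of $F^*$ has as many as after the usual advance. By Lemma \ref{tip}(1), $c_1$ is not a joint of $F^*$. Let $m$ be the center of the link whose rim contains it.

In the partial case $c_0$ is rich, so it is a joint by Observations 2 and 3. It is then an end of this link, and Lemma \ref{tip}(2) gives a front on which $m$ is a tip.

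In the full case, by symmetry, $c_0$ is not a joint either. So both $c_0$ and $c_1$ lie in the rim, which has no rich vertex since $F^*$ is clean. Lemma \ref{tip}(2) gives a front of weight at most $(\pi+1)-2$, plus one if the right neighbor of $c_1$ is rich after the usual advance. Hence that neighbor is rich, so it is an end of the link, and the new front is minimal. By Observation 3, $m$ does not have five colors on it, so $m$ is adjacent to $c_1$. By symmetry, the rim is exactly $\{c_0,c_1\}$, both ends are rich, and $m$ is adjacent to $c_0$. After the usual advance, color $m$ sparing $c_0$, and discard $c_0$ and then $c_1$. Lemma \ref{tip}(1), applied to $(F^*)_m$, gives a tip. This proves Observation 4.

\medskip
Thus $F_0$ has exactly $\pi$ vertices. By Theorem \ref{T} we can color $F_0$ and everything inside it. So by Lemma \ref{first}(2), no essential cycle shorter than $\pi$ lies on or inside $F_0$ within distance $R/2$. In particular, the essential $\pi$-cycles below have no rim with more than one vertex.

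Call such a cycle \textit{flat} if it admits no flip, or equivalently, if all its rims are empty. If a flat cycle $A$ has been colored, then $A^+$ has $\pi$ poor vertices. A chord of $A^+$ cannot cut off a poor vertex, by minimality. It cannot cut off only private vertices, by Lemma \ref{disks}. So $A^+$ is a minimal front, and has no private vertices by Observation 4. We can then write $A=a_0\ldots a_{\pi-1}$ and $A^+=b_0\ldots b_{\pi-1}$, where the neighbors of $b_i$ on $A$ are $a_i$ and $a_{i+1}$.

Call an essential $\pi$-cycle \textit{loose} if we can remove everything outside it and color all of its vertices but one, so that the last vertex keeps two colors. We claim that a loose cycle exists. If $F_0$ is not flat, color it and flip. Otherwise use the notation above with $A=F_0$. Color $a_2,\ldots,a_{\pi-1}$, leaving two colors at each of $a_0$ and $a_1$. Color $b_0$ sparing both. Color $b_1$, which has three colors, sparing $a_1$. Discard $a_1$ and then $a_0$, and color $b_2,\ldots,b_{\pi-2}$. Now $b_{\pi-1}$ has only three colored neighbors, which proves the claim.

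A flip of a loose cycle is loose. By Lemma \ref{first}(1) and minimality, after at most $\pi$ flips we reach a cycle $Z$ that is loose and flat. Let $A=Z^+$. The last vertex $u$ of $Z$ has two neighbors on $A$. They are consecutive, so one of them is a joint. Label $A$ so that they are $a_1,a_2$ and $a_2$ is a joint. Leave $u$ uncolored, color $a_2$ sparing $u$, and discard $u$. Then $a_1$ still has three colors, so we can carry out the full advance on $A$ from $a_2$. It gives weight at most the number of links, so $A$ is flat. Coloring $a_3,\ldots,a_{\pi-1},a_0$ shows that $A$ is also loose. The same argument, with $A$ in place of $Z$, shows that $B=A^+$ is flat.

Finally, return to the moment when $a_2$ is colored and $a_1$ has three colors. Color $a_3,\ldots,a_{\pi-1}$, leaving two colors at $a_0$. Color $b_1$, which has four colors, sparing $a_1$, and discard $a_1$. Color $b_2,\ldots,b_{\pi-2}$. Color $b_{\pi-1}$, which has three colors, sparing $a_0$, and discard $a_0$. Now $b_0$ has three colors and two neighbors, so we discard it. Its two neighbors on $B^+$ keep four colors. Thus $B^+$ is a front of weight $\pi-2$, a contradiction.
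\end{proof}

Once a tip exists, it can be led along a shortest path. This is a version of the nice colorings of \cite{AHL} that allows short separating cycles. In the next lemma the vertex $u_m$ plays the role of the hole.

\begin{lemma}\label{travel}
Let $F$ be a front with a tip. Let $u_0u_1\ldots u_m$ be a shortest path from $F$ to a vertex $u_m$ that is inside $F$ and in no pocket of $F$. Let $3\le i<m$, and suppose that all faces inside $F$ within distance $i$ of $F$ are triangles. Then we can reach a front on which $u_i$ is rich and has a rich neighbor, and inside which $u_{i+1},\ldots,u_m$ lie. The only vertices colored on the way are the tip, inner neighbors of $F$, and vertices $u_j$ with $j<i$.
\end{lemma}

\begin{proof}
The inner neighbors of $F$ induce a connected graph. Let $Q$ be a path that goes from the tip through such neighbors to $u_1$ and then follows $u_1\ldots u_m$. We maintain that the last vertex $v$ of $Q$ on the current front is a tip.

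Color $v$, sparing its poor neighbor if it has one, and trim. Let $S$ be the set of new vertices given by Lemma \ref{tip}(1). The last vertex $v'$ of $Q$ on the new front comes after $v$, so it lies in $S$. It is adjacent to $v$, is rich, and has a rich neighbor. If $v'$ is a joint, it is the next tip. Otherwise it lies in the rim of a link, which has an end in $S$ because $S$ contains a joint. The path $Q$ can leave this link only through its center $v''$. By Lemma \ref{tip}(2) we may replace the rim with $v''$, which becomes the next tip. Note that $v''$ is at distance at most two from $v$.

Thus the first of these vertices $v',v''$ that lies in $\{u_1,\ldots,u_m\}$ has index at most three, and after it no index is skipped. We stop at $u_i$.
\end{proof}

Neither Lemma \ref{travel} nor the parts of Lemma \ref{tip} that it uses require criticality.

\section{Proofs of Theorems}\label{Proofs}

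\begin{proof}[Proof of Theorem \ref{cylinder}]
Add void edges until all faces other than the two given ones are triangles. Let $D$ be the distance from $C_1$ to $C_2$. Cutting along a shortest path between them gives a disk with boundary length at most $2k+2D$. By Lemma \ref{disks}, it is enough to bound $D$ in terms of $k$.

Suppose that $D$ is large, and let $z$ be a central vertex of that path. By criticality, $G-z$ has a coloring $\varphi$ whose restriction to $C_1\cup C_2$ does not extend to $G$. Apply Lemma \ref{key} twice, exchanging the roles of $C_1$ and $C_2$. We obtain fronts $F_1$ near $C_1$ and $F_2$ near $C_2$, each with a tip, at distance at least $100$ from each other. We show that the restriction of $\varphi$ does extend.

\medskip\noindent\textit{Case 1.} No essential triangle lies between $F_1$ and $F_2$ at distance at least $10$ from both.

Choose a shortest path $u_0\ldots u_m$ from $F_1$ to $F_2$ as follows. For $j\ge1$, let $u_{j+1}$ be the first neighbor of $u_j$, clockwise after $u_{j-1}$, that is closer to $F_2$. For $20\le j\le m-20$, call a vertex off the path a \textit{$3$-neighbor at $j$} if it is adjacent to $u_{j-1},u_j,u_{j+1}$.

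The two triangles that such a vertex forms with the path are not essential, so they are faces. It therefore lies on one side of the path, and the choice of $u_j$ excludes one side, the same for all $j$. Hence there is at most one $3$-neighbor at each $j$. There cannot be $3$-neighbors at both $j$ and $j+1$. They would form the same face with $u_ju_{j+1}$, so they would coincide and shorten the path. We can therefore choose $i$, with $25\le i\le m-25$, such that there is at most one $3$-neighbor at $i-1$, $i$ and $i+1$ together.

By Lemma \ref{travel}, lead the first front to $u_{i-1}$ and the second to $u_{i+1}$. Since the path is shortest, these fronts are disjoint, $u_{i-1}$ has no neighbor on the second, and $u_{i+1}$ has none on the first. Color $u_{i-1}$ and $u_{i+1}$, each sparing its poor neighbor on its front, if it has one. Every remaining vertex has at least three colors. Now color $u_i$. A vertex left with fewer than three colors is adjacent to $u_i$ and to two other vertices of the path. So there is at most one such vertex, and it has two colors. All vertices with reduced lists now lie on one face. Theorem \ref{T} completes the coloring, a contradiction.

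\medskip\noindent\textit{Case 2.} There is such a triangle $T$.

Let $G_1$ and $G_2$ be the two sides of $T$, both including $T$, with $C_j\subseteq G_j$. Call a coloring of $T$ \textit{$j$-good} if it extends to $G_j$ in agreement with $\varphi$ on $C_j$. We need a coloring that is both $1$-good and $2$-good. Let $G_j'$ arise from $G_j$ by placing in the face $T$ a vertex $p_j$ adjacent to all of $T$, with arbitrary matchings.

\smallskip\noindent\textit{Claim.} Any color of one vertex of $T$ extends to $G_j$, and any color of $p_j$ extends to $G_j'$, in agreement with $\varphi$ on $C_j$.

Let $p$ be the vertex in question. By Lemma \ref{travel} we reach a front that has $p$ inside it and contains a neighbor $q$ of $p$, where $q$ has a rich neighbor on the front. Give $q$ a color not in conflict with that of $p$. Cut along the edge $qp$, splitting $q$ into $q$ and $q'$. In the resulting disk every chord is incident with $p$. So Lemma \ref{wheel}(2) extends the coloring of $qpq'$, which proves the claim.

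\smallskip
For $j=1,2$, use Lemma \ref{travel} in $G_j'$ to lead the front to a neighbor of $p_j$. Let $T_j\ne\emptyset$ be the set of vertices of $T$ on this front. Each vertex of $T_j$ has lost at most one color, and the other vertices of $T$ have lost none.

Suppose $T_2=\{t\}$. Color $t$, sparing its poor neighbor on the second front, if it has one. The other two vertices of $T$ now form an edge of the face that contains all reduced lists. By Theorem \ref{T}, every coloring of $T$ with this color at $t$ is $2$-good. By the claim, one of them is $1$-good.

Suppose $T_2=V(T)$. Then $T$ is itself the second front, so a coloring of $T$ is $2$-good if it avoids one specified color at each vertex. Let these three colors conflict with one color of $p_1$. The claim again gives the required coloring.

By symmetry we may assume $|T_1|=|T_2|=2$. Choose $t\in T_1\cap T_2$ and give it a color that is available on both fronts. After deleting the colors lost on either side or in conflict with $t$, the other two vertices of $T$ have at least two and four colors, or at least three each. So they have at least six colorings. For each $j$, the part of $G_j$ on and inside the front, without the edge spanned by $T_j$, is a region as in Lemma \ref{wheel}. Its path starts at $t$ and consists of the other two edges of $T$. So at most two of the six colorings fail to be $j$-good. Some coloring is good for both sides, a contradiction.
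\end{proof}

\begin{proof}[Proof of Theorems \ref{albertson} and \ref{linear}]
Let $\mathcal F$ consist of all pairs $(G,P)$ such that $G$ is a non-null embedded graph that is $P$-critical for some $5$-assignment. Membership does not depend on the embedding, so $\mathcal F$ is closed under curve cutting. By Lemma \ref{disks} it is hyperbolic.

Let cycles $C_1,C_2$ of such a graph bound a cylinder with no vertex of $P$ in its interior. For each vertex $v$ in the interior, some coloring of $G-v$ cannot be changed within the interior into a coloring of $G$. So the subgraph drawn in the cylinder is $V(C_1\cup C_2)$-critical. By Theorem \ref{cylinder}, $\mathcal F$ is strongly hyperbolic. Take $\beta,\gamma,d$ from Theorem \ref{PT}.

Given $G$ and $P$, let $H$ be a minimal induced subgraph containing $P$ such that every coloring of $G[P]$ that extends to $H$ extends to $G$. By minimality $H$ is $P$-critical, so $|V(H)|\le\beta(g+|P|)$. This proves Theorem \ref{linear}. Under the hypotheses of Theorem \ref{albertson}, Theorem \ref{PT} gives $V(H)=P$. Since $P$ is independent, every coloring of $P$ extends to $G$.
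\end{proof}

\begin{proof}[Proof of Theorem \ref{crossings}]
Let $d>8\beta+2$. Let $X_i$ be the set of at most four ends of the edges in the $i$th crossing, and let $X=\bigcup_i X_i$. Color $G[X]$ greedily and delete the crossed edges. This leaves a plane graph $G_0$ in which each $X_i$ lies on a face.

Suppose the coloring does not extend, and let $S\subseteq V(G)-X$ be minimal such that it does not extend to $G_0[S\cup X]$. Then $G_0[S]$ is connected. Let $X'$ be the union of those sets $X_i$ that have a neighbor in $S$, and say there are $h$ of them. The graph $G_0[S\cup X']$ is $X'$-critical, so $|S|\le4\beta h$. If $h\le1$, Lemma \ref{disks} gives $S=\emptyset$, which is impossible. If $h\ge2$, then for each of these sets $X_i$ the connected set $S$ has at least $d/2-1$ vertices at distance less than $d/2$ from $X_i$. Hence $|S|\ge(d/2-1)h>4\beta h$, a contradiction.
\end{proof}

\section{Conclusions}\label{Conclusions}
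Albertson's question has a positive answer for correspondence coloring, with no restriction on short cycles. So the extension of distant precolorings does not depend on colors having the same meaning at different vertices. We have not tried to compute the constants that Theorem \ref{PT} produces.

Postle and Smith-Roberge \cite{PS} also proved hyperbolicity for graphs of girth at least five with three colors at each vertex. Our argument uses triangulations and does not apply to that setting.

\begin{question}
Does Theorem \ref{cylinder} hold for graphs of girth at least five and correspondence assignments with lists of size three?
\end{question}

Most of our moves depend only on the sizes of the lists, as in the weak degeneracy of Bernshteyn and Lee \cite{BL}, where sparing a neighbor is a basic operation. The main exception is crossing a pocket, which counts pairs of colors. Avoiding such counting would be a first step toward the following.

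\begin{question}
Does Theorem \ref{albertson} have an analogue for weak degeneracy, or for online list coloring?
\end{question}

\end{document}
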